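\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\M{\mathcal M}
\def\E{\mathcal E}
\def\h{\mathcal H}
\def\p{\mathcal P}
\def\J{\mathcal J}
\def\s{\mathcal S}
\def\A{\mathcal A}
\def\n{\mathcal N}
\def\O{\mathcal O}
\def\G{\mathcal G}
\def\e{\varepsilon}
\def\Ci{C^\infty}
\def\Id{\mathrm{Id}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fs{\mathfrak s}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fu{\mathfrak u}
\def\fn{\mathfrak n}
\def\fb{\mathfrak b}

\begin{document}

\title[Normal forms beyond the narrow band spectrum]
{Normal forms on contracting foliations: beyond the narrow band spectrum}
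\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism contracting an invariant foliation $W$ with smooth
leaves. We determine when the leaves have polynomial normal form coordinates
with transition maps in a finite dimensional Lie group. We construct such
coordinates whenever $TW$ has a dominated splitting into fiber bunched
sub-bundles, however wide the Mather spectrum is. In general, they exist if and
only if $Df|_{TW}$ preserves a flag with flat torsion-free quotients, and if and
only if the leaves carry some invariant homogeneous structure. For the stable
foliation of a transitive Anosov diffeomorphism, our splitting condition holds
exactly when the coordinates exist for all $C^1$-small perturbations. In
particular, there are open sets of Anosov diffeomorphisms whose stable
foliations have no invariant homogeneous structure.
\end{abstract}

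\maketitle

\section{Introduction}

Non-stationary normal forms extend the linearization theory of contractions
\cite{St} from a fixed point to all leaves of a contracting foliation, and they
are a standard tool in smooth rigidity. Let a $\Ci$ diffeomorphism $f$ of a
compact manifold $\M$ contract an invariant foliation $W$ with $\Ci$ leaves.
One looks for diffeomorphisms $\h_x:W_x\to T_xW$, continuous in $x$, for which
the maps
$$
\p_x=\h_{fx}\circ f\circ\h_x^{-1}\qquad\text{and}\qquad
\h_y\circ\h_x^{-1},\quad y\in W_x,
$$
belong to a finite dimensional Lie group.

For one-dimensional $W$, Katok and Lewis \cite{KL} made $\p_x$ linear.
Sadovskaya \cite{S} did this in any dimension under pointwise $1/2$ pinching,
and the transition maps are then affine \cite{KS06}. Polynomial normal forms
were introduced by Guysinsky and Katok \cite{GK,G} and studied geometrically by
Feres \cite{F04}. Kalinin and Sadovskaya \cite{KS16} added smoothness along the
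leaves and coherence of the charts, which gives the following result.
\vskip.2cm

\noindent{\bf Narrow band normal forms.}
{\it Let the Mather spectrum of $Df|_{TW}$ lie in the annuli
$e^{\lambda_i}\le|z|\le e^{\mu_i}$, where
$\lambda_1\le\mu_1<\dots<\lambda_l\le\mu_l<0$ and $\mu_i+\mu_l<\lambda_i$ for
all $i$. Then $\h_x$ can be chosen smooth in $x$ along $W$, and so that $\p_x$
and $\h_y\circ\h_x^{-1}$ are polynomials from a finite dimensional Lie group.}
\vskip.2cm

Kalinin \cite{K24} later obtained finite regularity, uniqueness, and resonance
versions for sufficiently narrow spectrum. As noted there, linearization was the
only case known under a pointwise assumption. The non-uniform theory
\cite{KS17,M,BEFR} needs no narrowness, but its coordinates exist only almost
everywhere and are only measurable in $x$. So it is natural to ask whether the
theorem above holds without any spectral assumption, and if not, what the right
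assumption is.

In this paper we answer both questions. Theorem \ref{Main} replaces the narrow
band spectrum by a pointwise condition that contains both it and pointwise $1/2$
pinching. Theorem \ref{Criterion} gives a necessary and sufficient condition for
an arbitrary contracting foliation, and shows that nothing is gained by allowing
other Lie groups. Theorem \ref{Sharp} shows that the assumption cannot be
dropped, and that for transitive Anosov diffeomorphisms our pointwise condition
is the weakest $C^1$-open one.

We obtain the coordinates by integrating invariant connections on the quotients
of a flag. The use of invariant connections goes back to Feres \cite{F95,F04},
and solving the jet equation modulo sub-resonance terms is taken from
\cite{KS16}. Our obstruction at homoclinic points is in the spirit of
Hasselblatt's proof of generic low regularity of Anosov splittings \cite{H}.

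\section{Definitions and Results}

Throughout, $f$ is a $\Ci$ diffeomorphism of a compact connected manifold $\M$,
and $W$ is an $f$-invariant topological foliation of dimension $r$ with uniformly
$\Ci$ leaves. We write $\E=TW$ and $F=Df|_\E$, and assume that
$\|F\|<\kappa<1$ for some smooth Riemannian metric. The leaves are then simply
connected.

A bundle, section, or connection is {\em uniformly smooth} if it is $\Ci$ along
the leaves and is continuous on $\M$ together with all its leafwise derivatives.
All connections are along the leaves. A family of maps or vector fields defined
on $W_x$ is {\em continuous} if it depends continuously on $x$ in the $\Ci$
topology on leaf balls of any fixed radius. A sequence $a_n(x)$ {\em decays} if
$a_n(x)\le C\gamma^n$ for some $C$ and $\gamma<1$ and all $x\in\M$, $n\ge0$.

\begin{definition}
A continuous $F$-invariant splitting $\E=E^1\oplus\dots\oplus E^m$ is
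{\em narrow} if the following sequences decay:
\begin{align}
&\|F^n|_{E^i_x}\|\cdot\|(F^n|_{E^{i+1}_x})^{-1}\|, && 1\le i<m,\label{dom}\\
&\|F^n|_{E^i_x}\|\cdot\|(F^n|_{E^i_x})^{-1}\|\cdot\|F^n_x\|, && 1\le i\le m.
\label{bunch}
\end{align}
\end{definition}

Thus the splitting is dominated and each $E^i$ is fiber bunched along $W$. The
spectral splitting for a narrow band spectrum is narrow. For $m=1$ the condition
is pointwise $1/2$ pinching. Every dominated splitting into line bundles is
narrow, whatever the rates.

Consider vector spaces equipped with flags $0=V^0\subset\dots\subset V^m$, and
fix {\em weights} $w_1>\dots>w_m>0$. Choosing complements to $V^{i-1}$ in $V^i$,
we write vectors as $t=(t_1,\dots,t_m)$. A polynomial has {\em type}
$s=(s_1,\dots,s_m)$ if it is homogeneous of degree $s_j$ in each $t_j$, and its
{\em weight} is then $s\cdot w=\sum s_jw_j$. A polynomial map $P$ is
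{\em $w$-sub-resonance} if its $i$-th component has only terms of weight at most
$w_i$, constants included. Such a map has degree at most $w_1/w_m$ and has the form
$$
P_i(t)=A_it_i+p_i(t_{i+1},\dots,t_m),\qquad A_i\text{ linear}.
$$
This class is closed under composition and contains the linear maps preserving
the flag, so it does not depend on the complements. The self-maps with
invertible $A_i$ form a finite dimensional Lie group containing the translations.
It is the group of \cite{GK} for the point spectrum $-w$, extended by translations.

For an $F$-invariant flag of sub-bundles $V^i\subset\E$ we set
$Q^i=V^i/V^{i-1}$. We call the weights {\em admissible} if for each $i$ and each
type $s$ in the variables $t_{i+1},\dots,t_m$ with $s\cdot w>w_i$,
\begin{equation}\label{adm}
\|(F^n|_{Q^i_x})^{-1}\|\cdot\prod_{j>i}\|F^n|_{Q^j_x}\|^{s_j}\quad\text{decays}.
\end{equation}
Admissible weights always exist. Indeed, take $w_i=d^{\,m-i}$, where $d\ge2$ is
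an integer with $\|F^{-1}\|\kappa^{d+1}<1$. Then $s\cdot w>w_i$ forces
$\sum s_j>d$.

\begin{theorem}\label{Main}
Suppose that $F$ has a narrow splitting. Let $V^i=E^1\oplus\dots\oplus E^i$ and
let $w$ be any admissible weights. Then there is a family of $\Ci$
diffeomorphisms $\h_x:W_x\to\E_x$, $x\in\M$, such that
\begin{itemize}
\item[(i)] $\p_x=\h_{fx}\circ f\circ\h_x^{-1}$ is a $w$-sub-resonance polynomial,
\item[(ii)] $\h_x(x)=0$ and $D_x\h_x=\Id$,
\item[(iii)] the family is continuous, and it is smooth in $x$ along the leaves,
\item[(iv)] $\h_y\circ\h_x^{-1}$ is a $w$-sub-resonance polynomial for all
$y\in W_x$.
\end{itemize}
\end{theorem}

For a narrow band spectrum, $w$ is admissible as soon as our group contains the
sub-resonance polynomials of \cite{KS16}. So we recover the theorem of
\cite{KS16} with the enlarged group mentioned there. For spectrum sufficiently
close to $\chi_1<\dots<\chi_m$ we can take $w=-\chi$, which gives the group of
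\cite{K24}. We treat only the $\Ci$ case.

\begin{remark}\label{cent}
In Theorem \ref{Main}, let $g$ be a homeomorphism that commutes with $f$,
preserves $W$, and is uniformly smooth along $W$ together with its inverse. Then
$\h_{gx}\circ g\circ\h_x^{-1}$ is also $w$-sub-resonance.
\end{remark}

The next definition allows an arbitrary Lie group in place of the polynomial one.

\begin{definition}\label{HS}
An {\em invariant homogeneous structure} on $W$ assigns to each leaf $W_x$ a Lie
algebra $\fg_x$ of $\Ci$ vector fields on it, so that
\begin{enumerate}
\item $f_*\fg_x=\fg_{fx}$, and the evaluation $\fg_x\to\E_x$ at $x$ is onto; we
denote its kernel by $\fh_x$;
\item for a fixed pair $\fh\subset\fg$ of finite dimensional Lie algebras, near
each point of $\M$ there are isomorphisms
$\iota_x:(\fg,\fh)\to(\fg_x,\fh_x)$ such that the family $\iota_x(X)$ is
continuous for each $X\in\fg$.
\end{enumerate}
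\end{definition}

Any leafwise atlas modeled on a homogeneous space $G/H$, with charts continuous
in $x$ and with $f$ and the transition maps given by elements of $G$, defines
such a structure by its Killing fields.

\begin{definition}
A {\em flat flag} is a flag $0=V^0\subsetneq\dots\subsetneq V^m=\E$ of
$F$-invariant, uniformly smooth, involutive sub-bundles, together with an
$f$-invariant, uniformly smooth, flat connection $\nabla$ on each $Q^i$, such that
\begin{equation}\label{tors}
\nabla_X\bar Y-\nabla_Y\bar X=\overline{[X,Y]}
\quad\text{for all sections $X,Y$ of $V^i$}.
\end{equation}
Here the bar denotes the projection $V^i\to Q^i$.
\end{definition}

\begin{theorem}\label{Criterion}
For any contracting foliation $W$ the following are equivalent.
\begin{itemize}
\item[(a)] For some continuous flag in $\E$ and some weights there is a family
$\h_x$ satisfying {\rm(i)--(iv)}.
\item[(b)] $W$ has an invariant homogeneous structure.
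\item[(c)] $F$ has a flat flag.
\end{itemize}
\end{theorem}

Now let $\A$ be the set of transitive $\Ci$ Anosov diffeomorphisms of $\M$, with
$W=W^s$. Let $\n\subset\A$ consist of those having a narrow splitting. It is
$C^1$-open, since dominated splittings vary continuously and each decay condition
can be checked on one iterate. We denote by $\chi_1\le\dots\le\chi_r<0$ the
Lyapunov exponents of $F$ at a periodic point.

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item There is a $C^1$-open set $\O$, which is $C^1$-dense in $\A\setminus\n$,
such that for all $f$ in a $\Ci$-open and $\Ci$-dense subset of $\O$ the
foliation $W^s$ has no invariant homogeneous structure. Hence $f\in\n$ if and
only if {\rm(a)} holds for all diffeomorphisms $C^1$-close to $f$.
\item For $f$ in a $\Ci$-residual subset of $\A$ the following holds. If $W^s$
has an invariant homogeneous structure, then there are integers
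$0=r_0<\dots<r_m=r$ such that at every periodic point
\begin{equation}\label{per}
\chi_{r_i}<\chi_{r_i+1}\quad(1\le i<m),\qquad
\chi_{r_i}+\chi_r<\chi_{r_{i-1}+1}\quad(1\le i\le m).
\end{equation}
\end{enumerate}
\end{theorem}

The inequalities \eqref{per} are the periodic versions of \eqref{dom} and
\eqref{bunch}. We do not know whether, for $\Ci$-generic $f$, they can be
strengthened to $f\in\n$.
\vskip.2cm

\noindent{\bf Examples.}
Take a hyperbolic automorphism of $\mathbb T^2$ with fixed points $p\ne q$, and
strengthen the contraction along the stable lines near $q$. This gives an Anosov
diffeomorphism $f_0$ whose stable exponents $\alpha$ at $p$ and $\beta$ at $q$
satisfy $\beta<2\alpha<0$.

For large $k$ the stable bundle of $f_0^k\times f_0$ has a dominated splitting
into line bundles, so Theorem \ref{Main} applies to this map and its $C^1$-small
perturbations. They are not $1/2$ pinched. Their spectrum is not narrow band
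either, as one spectral interval has length at least about
$k(\alpha-\beta)>-\alpha$.

For $f_0\times f_0$, the point $(p,p)$ excludes domination in $\E$, and
\eqref{bunch} fails at $(p,q)$. So $\A\setminus\n\ne\emptyset$ on $\mathbb T^4$,
and Theorem \ref{Sharp} gives open sets of diffeomorphisms without invariant
homogeneous structures. The map $f_0\times f_0$ itself preserves a product affine
structure, so (c) is strictly weaker than having a narrow splitting.

\section{Proof of Theorem \ref{Main}}

The theorem follows from Propositions \ref{flag} and \ref{coord}.

\subsection{Invariant connections}
We will use the following standard fact.

\begin{lemma}\label{section}
Let $B$ be a uniformly smooth vector bundle, and let $L_x:B_{fx}\to B_x$ be
uniformly smooth linear maps such that the norm of
$L^n_x=L_xL_{fx}\cdots L_{f^{n-1}x}$ decays. For any uniformly smooth section
$q$, the equation $\sigma_x=L_x\sigma_{fx}+q_x$ has a unique continuous solution,
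and this solution is uniformly smooth.
\end{lemma}

\begin{proof}
The only continuous solution is $\sigma_x=\sum_{n\ge0}L^n_xq_{f^nx}$. Since $f$
contracts $W$, the leafwise derivatives of $f^j$ of any given order are bounded
uniformly in $j\ge0$. Differentiating $L^n_xq_{f^nx}$ along the leaf $k$ times
gives $O(n^k)$ terms. In each of them at most $k$ factors are differentiated, and
the other factors form at most $k+1$ consecutive blocks. So each term is
$O(\gamma^n)$, and the differentiated series converges uniformly.
\end{proof}

\begin{proposition}\label{flag}
For a narrow splitting, the bundles $V^i=E^1\oplus\dots\oplus E^i$ form a flat
flag. Each $Q^i$ has only one continuous invariant connection.
\end{proposition}

\begin{proof}
It is well known that the fast bundles $V^i$ are uniformly smooth. Indeed, by
\eqref{dom} an iterate of $F^{-1}$ contracts a neighborhood of the section $V^i$
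in the fibers of the Grassmann bundle, while $f^{-1}$ expands the leaves. So the
$C^r$ Section Theorem \cite{HPS}, stated for this setting in
\cite[Section 3.1]{KS16}, applies in every order.

Fix a uniformly smooth connection $\nabla'$ on $Q^i$. The connection
$\nabla'+\sigma$, where $\sigma$ is a section of $\E^*\otimes\End Q^i$, is
invariant exactly when $\sigma=f^*\sigma+(f^*\nabla'-\nabla')$. The norm of
$(f^n)^*$ on this bundle is bounded by a constant times \eqref{bunch}. Lemma
\ref{section} gives a unique invariant connection $\nabla$, and it is uniformly
smooth.

Now consider the Frobenius tensor $\Lambda^2V^i\to\E/V^i$, the curvature
$\Lambda^2\E\to\End Q^i$, and, once $V^i$ is known to be involutive, the tensor
$\Lambda^2V^i\to Q^i$ given by the difference of the two sides of \eqref{tors}.
They are continuous and invariant. By domination, the norms of $(f^n)^*$ on the
corresponding bundles are bounded, up to a constant, by
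\begin{gather*}
\|F^n|_{E^i}\|^2\|(F^n|_{E^{i+1}})^{-1}\|,\qquad
\|F^n\|^2\|F^n|_{E^i}\|\,\|(F^n|_{E^i})^{-1}\|,\\
\text{and}\qquad \|F^n|_{E^i}\|^2\|(F^n|_{E^i})^{-1}\|.
\end{gather*}
These sequences decay, so all three tensors vanish.
\end{proof}

\begin{proposition}\label{coord}
For any flat flag and any admissible weights there is a family $\h_x$ satisfying
{\rm(i)--(iv)}.
\end{proposition}

We prove this in the next two subsections.

\subsection{Proof of (i) and (ii)}
Let $A^i_x:Q^i_x\to Q^i_{fx}$ be induced by $F_x$. For $y\in W_x$ let
$\tau_{x,y}:Q^i_x\to Q^i_y$ be the parallel transport, which is independent of
the path and commutes with $A^i$. We define a $Q^i_x$-valued form on $V^i|_{W_x}$
by $\omega^i_x(v)=\tau_{y,x}\bar v$ for $v\in V^i_y$. By \eqref{tors} it is closed
along the leaves of $V^i$. Moreover,
\begin{equation}\label{omega}
f^*\omega^i_{fx}=A^i_x\,\omega^i_x\qquad\text{and}\qquad
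\omega^i_y=\tau_{x,y}\,\omega^i_x .
\end{equation}

Fix an integer $N\ge w_1/w_m$ with $\|F^{-1}\|\kappa^{N+1}<1$. For
$i=m,\dots,1$ we construct a continuous family of maps $h^i_x$, from a leaf ball
of uniform radius around $x$ to $Q^i_x$, such that
\begin{equation}\label{ind}
\begin{gathered}
h^i_x(x)=0,\qquad dh^i_x|_{V^i}=\omega^i_x,\\
h^i_{fx}\circ f=A^i_xh^i_x+p^i_x(h^{i+1}_x,\dots,h^m_x),
\end{gathered}
\end{equation}
where $p^i_x$ is a polynomial with terms of weight at most $w_i$. The
coefficients of $p^i_x$ and the $N$-jet of $h^i_x$ at $x$ will be uniformly
smooth in $x$. The radius may decrease at each step.

Suppose that this is done for all $j>i$. Let $K_x=\bigoplus_{j>i}Q^j_x$ and
$k_x=(h^{i+1}_x,\dots,h^m_x)$; for $i=m$ these are trivial. By \eqref{ind}, $k_x$
is a submersion to $K_x$ whose differential has kernel $V^i$. Also,
$k_{fx}\circ f=R_x\circ k_x$ for a sub-resonance polynomial $R_x$ with
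$R_x(0)=0$. For a map $\psi$ from $K_{fx}$ to $Q^i_{fx}$ we set
$$
L_x\psi=(A^i_x)^{-1}\circ\psi\circ R_x .
$$
Let $\J_x$ be the space of $N$-jets at $0$ of maps $K_x\to Q^i_x$, viewed as
polynomials. Let $\s_x\subset\J_x$ be spanned by the terms of weight at most
$w_i$. Since $R_x$ is sub-resonance, $L_x\s_{fx}\subset\s_x$, with no truncation.

\begin{lemma}\label{contr}
{\rm(1)} The norm of $L^n_x$ on $\J/\s$ decays.

{\rm(2)} There is $\delta>0$ with the following property. Let $\rho_n$ be maps
from the $\delta$-ball in $K_{f^nx}$ to $Q^i_{f^nx}$ that have zero $N$-jet at
$0$ and are bounded in every $C^k$ norm. Then $L^n_x\rho_n\to0$ exponentially in
every $C^k$ norm, with constants depending only on these bounds.
\end{lemma}

\begin{proof}
(1) The operator $L$ sends a term of type $s$ to the term of type $s$ obtained
from the maps $A^j$, plus terms of the same degree and smaller weight, plus terms
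of higher degree. Hence it is block triangular on $\J/\s$. The diagonal blocks
correspond to types with $s\cdot w>w_i$, and their iterates decay by \eqref{adm}.
The off-diagonal blocks contribute only a polynomial factor in $n$.

(2) We use $D_xk_x$ to transfer the norm from $\E_x/V^i_x$ to $K_x$. Then
$\|D_tR_x\|<\kappa$ for $\|t\|\le\delta$ if $\delta$ is small. By the chain rule
and induction on $k$, the iterates satisfy $\|R^n_x\|_{C^k}\le C_k\kappa^n$ on
this ball. Each term of $D^k(\rho_n\circ R^n_x)$ is a product of $j$ derivatives
of $R^n_x$ and of $D^j\rho_n$ at a point of norm at most $\kappa^n\delta$. Hence
it is $O(\kappa^{(N+1)n})$, and the claim follows from the choice of $N$.
\end{proof}

Let $u_x$ be the local primitive of $\omega^i_x$ along the leaves of $V^i$ that
vanishes on the transversal $\exp_x((V^i_x)^\perp)\subset W_x$. This family is
continuous and its jets at $x$ are uniformly smooth. By \eqref{omega}, the map
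$(A^i_x)^{-1}u_{fx}\circ f-u_x$ is locally constant along $V^i$. So it equals
$\phi_x\circ k_x$, where $\phi_x$ is a continuous family with uniformly smooth
$N$-jets at $0$ and $\phi_x(0)=0$. The map $h^i_x=u_x+\psi_x\circ k_x$ satisfies
\eqref{ind} provided that
\begin{equation}\label{coh}
\psi_x(0)=0\qquad\text{and}\qquad L_x\psi_{fx}-\psi_x+\phi_x\in\s_x .
\end{equation}

By Lemmas \ref{section} and \ref{contr}(1), the equation
$\psi=L\psi+\phi$ has a uniformly smooth solution in $\J/\s$. Let $\psi'_x\in\J_x$
be its representative containing only terms of weight greater than $w_i$. Then
$$
L_x\psi'_{fx}-\psi'_x+\phi_x=\sigma_x+\rho_x,
$$
where $\sigma_x\in\s_x$ is uniformly smooth and $\rho_x$ has zero $N$-jet. By
Lemma \ref{contr}(2), the series $\psi''_x=\sum_{n\ge0}L^n_x\rho_{f^nx}$ defines a
continuous family with zero $N$-jets, and $L_x\psi''_{fx}-\psi''_x=-\rho_x$. Thus
$\psi=\psi'+\psi''$ solves \eqref{coh}, with $p^i_x=A^i_x\sigma_x$. This completes
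the induction.

The map $h_x=(h^1_x,\dots,h^m_x)$ is a local diffeomorphism to
$Q_x=\bigoplus Q^i_x$, and $h_{fx}\circ f=P_x\circ h_x$ for an invertible
sub-resonance polynomial $P_x$. Since $\|A^i_x\|<\kappa$ and $p^i_x(0)=0$, downward
induction on the components shows that $P^n_x(t)\to0$, uniformly on bounded sets.
Therefore the formula
$$
h_x=(P^n_x)^{-1}\circ h_{f^nx}\circ f^n,\qquad n\text{ large},
$$
extends $h_x$ to a continuous family of diffeomorphisms $W_x\to Q_x$. By
\eqref{omega} and the triangular form of $P^n_x$, the relations \eqref{ind} hold
on all of $W_x$.

We set $\h_x=(D_xh_x)^{-1}\circ h_x$. The linear maps $D_xh_x$ are uniformly
smooth and respect the flags. This gives (i), (ii), and continuity, and it
suffices to prove the remaining statements for $h_x$.

\subsection{Proof of (iii) and (iv)}
Let $y\in W_x$ and $G_n=h_{f^ny}\circ h_{f^nx}^{-1}$. These maps are bounded in
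every $C^k$ norm on bounded sets, and
\begin{equation}\label{comm}
G_{n+1}\circ P_{f^nx}=P_{f^ny}\circ G_n .
\end{equation}
In the chart $h_{f^nx}$ the leaves of $V^i$ are the affine subspaces on which
$t_{>i}=(t_{i+1},\dots,t_m)$ is constant. So by \eqref{omega} and \eqref{ind} the
$i$-th component of $G_n$ has the form $\tau(t_i+g_n(t_{>i}))$, where $\tau$ is the
parallel transport.

Assume inductively that the components with $j>i$ of all $G_n$ are sub-resonance,
and denote them together by $G_n^{>i}$. The $i$-th component of \eqref{comm} gives
$$
g_n-L_{f^nx}\,g_{n+1}=(A^i_{f^nx})^{-1}
\big(p^i_{f^nx}-\tau^{-1}p^i_{f^ny}\circ G_n^{>i}\big)\in\s_{f^nx}.
$$
Thus the classes of the $N$-jets of $g_n$ in $\J/\s$ form a bounded sequence
invariant under $L$. They vanish by Lemma \ref{contr}(1), so the Taylor polynomial
$T_n$ of $g_n$ of degree $N$ lies in $\s$.

Let $\rho_n=g_n-T_n$. Then $\rho_n-L\rho_{n+1}$ lies in $\s$ and has zero
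$N$-jet, so it is zero. Hence $\rho_n=L^k\rho_{n+k}$ for all $k$, and Lemma
\ref{contr}(2) shows that each $\rho_n$ vanishes on the $\delta$-ball. Every point
enters this ball under the iterates of $R$, so $\rho_n\equiv0$. This proves (iv).

Now fix $x$. For $y\in W_x$ the map $h_y\circ h_x^{-1}$ is a polynomial of degree
at most $N$, so it equals its Taylor polynomial at $h_x(y)$. The latter is
determined by the $N$-jet of $h_y$ at $y$, which is smooth in $y$ along the leaf.
This proves (iii), and with it Proposition \ref{coord} and Theorem \ref{Main}. \qed
\vskip.2cm

In Remark \ref{cent}, $Dg$ preserves the dominated splitting and the connections,
since they are unique. So the proof of (iv) applies to
$G_n=h_{f^ngx}\circ g\circ h_{f^nx}^{-1}$, with $\tau$ replaced by the map induced
by $Dg$.

\section{Proof of Theorem \ref{Criterion}}

Proposition \ref{coord} gives (c)$\Rightarrow$(a). If (a) holds, let $\fg_x$ be
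the pull-back by $\h_x$ of the Lie algebra of the sub-resonance group of $\E_x$.
It depends only on the leaf by (iv) and is invariant by (i). Local trivializations
of the flag give the isomorphisms $\iota_x$. So (b) holds.

To prove (b)$\Rightarrow$(c), we pass to smaller invariant homogeneous structures,
first a solvable one and then a nilpotent one.

\subsection{A grading of the model}\label{grading}
For any invariant homogeneous structure, the algebras $\fg_x$ form a continuous
vector bundle on which $f_*$ acts continuously. We fix a continuous norm on it and
use finitely many trivializations $\iota$ over compact sets. For large $n$, the
automorphism $\varphi=\iota_{f^nx}^{-1}\circ f^n_*\circ\iota_x$ of $(\fg,\fh)$
contracts $\fg/\fh$.

Let $\fg^\alpha$ be the real sum of the generalized eigenspaces of $\varphi$ for
the eigenvalues of modulus $e^\alpha$. Then
$[\fg^\alpha,\fg^\beta]\subset\fg^{\alpha+\beta}$, so the map $\partial$ equal to
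$\alpha\cdot\Id$ on $\fg^\alpha$ is a derivation. Moreover,
\begin{equation}\label{pos}
\fg^\alpha\subset\fh\qquad\text{for all }\alpha\ge0 .
\end{equation}

\subsection{Reduction to a solvable algebra}
Let $\fs$ be the quotient of $\fg$ by its radical, and let $\fp$ be the image of
$\fh$ in $\fs$. On $\fs$ the derivation $\partial$ is inner and diagonalizable
over $\mathbb R$, so the sum of its non-negative eigenspaces is a parabolic
subalgebra. By \eqref{pos} it lies in $\fp$, and hence $\fp$ is parabolic.

We use the following standard facts, see \cite[\S\S14, 20]{B}. The nilpotent
radical of $\fp$ is its orthogonal complement $\fu=\fp^\perp$ for the Killing
form. The parabolic subalgebras $\fq$ with $\fq\oplus\fu=\fs$ are those opposite
to $\fp$, and $Y\mapsto e^{\ad Y}\fq$ is a homeomorphism from $\fu$ onto the set of
all of them.

Let $\fu_x\subset\fp_x\subset\fs_x$ be the corresponding bundles, and let $\Phi$ be
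the map induced on them by $f_*$. The space $\fu_x$ is dual to $\fs_x/\fp_x$,
which is a quotient of $\E_x$. Hence
\begin{equation}\label{uexp}
\|\Phi^{-n}|_{\fu_x}\|\le C\kappa^n .
\end{equation}
The subalgebras opposite to $\fp_x$ form a bundle with contractible fibers, so it
has a continuous section $\fq^0_x$. We write
$\Phi^{-1}\fq^0_{fx}=e^{\ad Y_x}\fq^0_x$, where $Y_x\in\fu_x$ is continuous. Then
$$
\Phi^{-n-1}\fq^0_{f^{n+1}x}=\exp\big(\ad\Phi^{-n}Y_{f^nx}\big)\,\Phi^{-n}\fq^0_{f^nx}.
$$
By \eqref{uexp}, the sequence $\Phi^{-n}\fq^0_{f^nx}$ converges uniformly to a
continuous invariant section $\fq_x$ opposite to $\fp_x$.

We claim that $\fq_y=\fq_x$ for $y\in W_x$. Both $\fq_{f^ny}$ and $\fq_{f^nx}$ are
parabolic subalgebras of $\fs_{f^nx}$, and by uniform continuity the distance
between them tends to $0$. So for large $n$ the first one is also complementary
to $\fu_{f^nx}$, and it equals $e^{\ad Z_n}\fq_{f^nx}$ with bounded
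$Z_n\in\fu_{f^nx}$. Then $\fq_y=\exp(\ad\Phi^{-n}Z_n)\,\fq_x$, and the right side
tends to $\fq_x$ by \eqref{uexp}.

Let $\fb_x\subset\fg_x$ be the preimage of $\fq_x^\perp$. This algebra is solvable,
invariant, and depends only on the leaf. Since $\fq_x^\perp\oplus\fp_x=\fs_x$, we
have $\fb_x+\fh_x=\fg_x$. Locally $\iota_x^{-1}\fq_x=e^{\ad Z_x}\fq$ for a fixed
$\fq$ and a continuous $Z_x\in\fu$. We lift $Z_x$ continuously to
$\tilde Z_x\in\fh$. Then $\iota_x\circ e^{\ad\tilde Z_x}$ identifies
$(\fb_x,\fb_x\cap\fh_x)$ with a fixed pair. Thus $\fb_x$ is an invariant
homogeneous structure.

\subsection{Construction of the flat flag}
We may now assume that $\fg$ is solvable, and we apply Section \ref{grading} to
it. Every derivation of a solvable Lie algebra maps it into its nilradical $\fn$
\cite[Chapter III, Theorem 7]{J}. So $\fg^\alpha\subset\fn$ for $\alpha\ne0$, and
$\fn+\fh=\fg$ by \eqref{pos}. Hence the nilradicals $\fn_x$ span the tangent space
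at every point of the leaf.

We write the lower central series in increasing order,
$0=\fn^0_x\subset\dots\subset\fn^k_x=\fn_x$, so that
$[\fn_x,\fn^i_x]\subset\fn^{i-1}_x$. Let $V^i_x$ be the space of values of
$\fn^i_x$ at $x$. By Definition \ref{HS} these spaces have constant dimension and
form invariant uniformly smooth sub-bundles. They are involutive because the
$\fn^i_x$ are subalgebras.

The local flows of $\fn_x$ preserve $V^{i-1}$, and they change any $X\in\fn^i_x$
only by elements of $\fn_x^{i-1}$. So they preserve the section $\bar X$ of $Q^i$.
These flows are transitive on the connected leaf, so $\bar X$ vanishes either
everywhere or nowhere on $W_x$. Therefore the sections $\bar X$, $X\in\fn^i_x$, are
exactly the parallel sections of a flat connection on $Q^i$. This connection is
invariant and uniformly smooth.

For $X,Y\in\fn^i_x$ both sides of \eqref{tors} vanish. Their difference is a
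tensor, so \eqref{tors} holds for all sections. Omitting repeated terms among the
$V^i$, we obtain a flat flag. \qed

\section{Proof of Theorem \ref{Sharp}}

\subsection{Generic conditions at a homoclinic point}
Let $f\in\A$, let $p$ be a point of period $\pi$, and let $A=F^\pi_p$. We call $j$
a {\em gap} at $p$ if $j\in\{0,r\}$ or $\chi_j<\chi_{j+1}$. The previous and the
next gaps are denoted by $j^-$ and $j^+$. For a gap $j$ we have an $A$-invariant
splitting $\E_p=U_j\oplus S_j$, where $U_j$ corresponds to
$\chi_1,\dots,\chi_j$.

Let $z\ne p$ be a point of $W^s(p)\cap W^u(p)$, and let $z_k=f^{-k}z$. The
splitting $U_j\oplus S_j$ is dominated along the orbit of $p$, and $z_k$ converges
to this orbit. Hence there is a subspace $S_j(z)\subset\E_z$ of codimension $j$
such that for every $\e>0$
\begin{equation}\label{back}
\begin{aligned}
\|F^{-k}v\|&\le Ce^{-k(\chi_{j+1}-\e)}\|v\|&&\text{for }v\in S_j(z),\\
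\|\xi\circ F^k_{z_k}\|&\le Ce^{k(\chi_j+\e)}\|\xi\|
&&\text{for }\xi\in\E_z^*\text{ vanishing on }S_j(z).
\end{aligned}
\end{equation}
It depends only on $F$ along the backward orbit of $z$. Applying the same fact to
a continuous invariant sub-bundle $V\subset\E$, we get
\begin{equation}\label{dim}
\dim(V_z\cap S_j(z))=\dim(V_p\cap S_j).
\end{equation}
We impose three conditions.
\vskip.1cm

\noindent{\bf(G1)} {\it The eigenvalues of $A$ are simple, and their moduli are
distinct except for conjugate pairs. Also, $\chi_i\ne\sum s_j\chi_j$ for all
integers $s_j\ge0$ with $\sum s_j\ge2$.}
\vskip.1cm

Then $A$ has finitely many invariant subspaces. By Sternberg's theorem \cite{St}
there is a unique $\Ci$ diffeomorphism $h:W_p\to\E_p$ with $D_ph=\Id$ and
$h\circ f^\pi=A\circ h$. For an $A$-invariant subspace $U$ we set
$U(z)=(D_zh)^{-1}U$.
\vskip.1cm

\noindent{\bf(G2)} {\it $\dim(U(z)\cap S_j(z))=\max\{0,\dim U-j\}$ for every
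$A$-invariant subspace $U$ and every gap $j$.}
\vskip.1cm

The chart $h$ defines a flat connection on $W_p$, which extends to an $f$-invariant
connection $\hat\nabla$ on the leaves through the orbit of $p$. Let $\nabla^0$ be
the Levi-Civita connection of the leaves. We consider the tensors
$\Gamma=\hat\nabla-\nabla^0$ and $\Delta=f^*\nabla^0-\nabla^0$. The second one is
bounded on $\M$, and $f^*\Gamma=\Gamma-\Delta$.

Suppose that $c<a$ are gaps with $\chi_a+\chi_r>\chi_{c+1}$. We take
\begin{equation}\label{triple}
v\in S_{r^-}(z),\qquad e\in U_a(z)\cap S_{a^-}(z),\qquad
\xi\in\big(U_c(z)+S_{c^+}(z)\big)^\perp\subset\E_z^* .
\end{equation}
By (G2) these spaces have positive dimensions $r-r^-$, $a-a^-$, and $c^+-c$. Let
$v_k=F^{-k}v$, $e_k=F^{-k}e$, and $\xi_k=\xi\circ F^k_{z_k}$. By \eqref{back},
\begin{equation}\label{small}
\|\xi_k\|\,\|v_k\|\,\|e_k\|=O\big(e^{-k(\chi_r+\chi_a-\chi_{c+1}-3\e)}\big),
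\end{equation}
which tends to $0$ exponentially for small $\e$. So we can define a trilinear form
on the spaces \eqref{triple} by
\begin{equation}\label{Theta}
\Theta_{c,a}(v,e,\xi)=\lim_{k\to\infty}\xi_k\big(\Gamma(v_k,e_k)\big)
=\xi\big(\Gamma_z(v,e)\big)+\sum_{k\ge1}\xi_k\big(\Delta(v_k,e_k)\big).
\end{equation}

\noindent{\bf(G3)} {\it For all such pairs $c<a$, the form $\Theta_{c,a}$ is not
identically zero.}
\vskip.1cm

Let $\G_K$ be the set of $f\in\A$ for which every point $p$ of period at most $K$
satisfies (G1), and satisfies (G2) and (G3) for some $z$.

\begin{lemma}\label{generic}
The set $\G_K$ is $\Ci$-open and $\Ci$-dense in $\A$.
\end{lemma}

\begin{proof}
There are finitely many orbits of period at most $K$, they persist under
perturbations, and they have homoclinic points by transitivity. So it suffices to
consider one pair $p,z$.

Condition (G1) is open and dense, since locally only finitely many relations are
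possible. Under (G1), the invariant subspaces of $A$, the spaces $S_j(z)$, and the
$2$-jet of $h$ at $z$ depend continuously on $f$ in the $\Ci$ topology. For $h$
this follows from the formula $h=\lim A^{-k}\circ T\circ f^{k\pi}$, where $T$ is a
Taylor polynomial of the formal linearization of sufficiently high degree. So (G2)
is open. The spaces \eqref{triple} then vary continuously, and the series
\eqref{Theta} converges locally uniformly in $f$. So (G3) is open as well.

For density we replace $f$ by $f\circ\varphi$, where $\varphi$ is $\Ci$-close to the
identity, fixes $z$, and preserves the germ of the leaf at $z$. We take $\varphi$
supported in a small ball around $z$ whose closure contains no other point of the
orbits of $z$ and $p$. The $2$-jet of $\varphi$ along the leaf at $z$ can be any
jet close to the identity. This perturbation does not change $A$, the germs of the
stable leaves along the orbit of $z$, the germs of $f$ at $z_k$ for $k\ge1$, or the
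spaces $S_j(z)$. It replaces the germ of $h$ at $z$ by $h\circ\varphi$.

Thus $U(z)$ is replaced by $(D_z\varphi)^{-1}U(z)$, and a generic choice of
$D_z\varphi|_{\E_z}$ gives (G2). Next we take $\varphi$ with
$D_z\varphi|_{\E_z}=\Id$ and with second derivative $B$ at $z$ in the chart $h$.
The spaces \eqref{triple} and the series in \eqref{Theta} are unchanged, while $B$
is added to $\Gamma_z$. Hence $\Theta_{c,a}$ changes by $\xi(B(v,e))$, and a generic
small symmetric $B$ gives (G3).
\end{proof}

\subsection{Flat flags at a generic periodic point}

\begin{proposition}\label{obstr}
Suppose that $p$ and $z$ satisfy {\rm(G1)--(G3)}, and let $V^i$ be a flat flag
with $\dim V^i=r_i$. Then the inequalities \eqref{per} hold at $p$.
\end{proposition}

\begin{proof}
First we show that in the chart $h$ the bundles $V^i|_{W_p}$ are constant and the
connections on $Q^i$ are trivial. Near $0$ the bundle $V^i$ is the graph of a
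linear map $u(t)$ from $V^i_p$ to its $A$-invariant complement, and $u(0)=0$. Once
the flag is known to be constant, the connection on $Q^i$ is given by a form
$u(t)\in\E_p^*\otimes\End Q^i_p$. In both cases $u$ is smooth and
$u(At)=\rho\,u(t)$, where $\rho$ is the linear map induced by $A$. The eigenvalues
of $\rho$ have moduli of the form $e^{\pi(\chi_j-\chi_k)}$ in the first case and
$e^{\pi(\chi_j-\chi_k-\chi_l)}$ in the second. A non-zero Taylor term of $u$ would
therefore give a relation excluded by (G1). So $u$ vanishes to infinite order at
$0$, and $u(t)=\rho^{-k}u(A^kt)\to0$. By invariance the claim holds on all of $W_p$.

In particular, $V^i_z=V^i_p(z)$. Now \eqref{dim} and (G2) give
\begin{equation}\label{position}
\dim(V^i_p\cap S_j)=\max\{0,r_i-j\}\qquad\text{for all gaps }j .
\end{equation}
If $r_i$ were not a gap, then $r_i\pm1$ would be gaps, and $A$ would have non-real
eigenvalues on the plane $S_{r_i-1}/S_{r_i+1}$. By \eqref{position}, $V^i_p$ would
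define an invariant line in this plane, which is impossible. So $r_i$ is a gap.
Then $V^i_p\cap S_{r_i}=0$, and hence $V^i_p=U_{r_i}$.

Suppose that the second inequality in \eqref{per} fails for some $i$, and let
$c=r_{i-1}$ and $a=r_i$. Then $\chi_a+\chi_r>\chi_{c+1}$ by (G1). For $v,e,\xi$ as
in \eqref{triple}, the vector $e_k$ lies in $V^i$ and $\xi_k$ vanishes on $V^{i-1}$.
Since $V^i$ is uniformly smooth, we can extend $e_k$ to a section $Y$ of $V^i$ near
$z_k$ with $C^1$ norm at most $C\|e_k\|$, where $C$ does not depend on $k$. By the
first paragraph, $\hat\nabla$ preserves the flag and induces the connection
$\nabla$ on $Q^i$. Therefore
$$
\xi_k\big(\Gamma(v_k,e_k)\big)=\xi_k\big(\nabla_{v_k}\bar Y\big)
-\xi_k\big(\nabla^0_{v_k}Y\big)=O\big(\|\xi_k\|\,\|v_k\|\,\|e_k\|\big),
$$
because $\nabla$ and $\nabla^0$ are continuous on $\M$. By \eqref{small} we get
$\Theta_{c,a}\equiv0$, which contradicts (G3).
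\end{proof}

Together with Theorem \ref{Criterion} and Lemma \ref{generic}, this proves part (2)
for the residual set $\bigcap_K\G_K$.

\subsection{Proof of part (1)}
We say that a periodic point is {\em $j$-complex} if the $j$-th and $(j+1)$-st
eigenvalues of its return map, ordered by increasing modulus, are non-real and no
other eigenvalue has the same modulus. Let $\O_K$ be the set of $f\in\A$ for which
there are integers $0\le c<a\le r$ and the following points of period at most $K$:
\begin{itemize}
\item a point $q$ at which $\chi_a+\chi_r>\chi_{c+1}$,
\item a $j$-complex point $p_j$ for each $j$ with $c<j<a$.
\end{itemize}
The sets $\O_K$ and $\O=\bigcup_K\O_K$ are $C^1$-open. By Lemma \ref{generic}, the
set $\bigcup_K(\O_K\cap\G_K)$ is $\Ci$-open and $\Ci$-dense in $\O$.

Suppose that $f\in\O_K\cap\G_K$ has a flat flag. By Proposition \ref{obstr} at the
points $p_j$, no $r_i$ lies strictly between $c$ and $a$. Hence
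$r_{i-1}\le c<a\le r_i$ for some $i$, and at $q$ we have
$$
\chi_{r_i}+\chi_r\ge\chi_a+\chi_r>\chi_{c+1}\ge\chi_{r_{i-1}+1}.
$$
This contradicts Proposition \ref{obstr} at $q$. By Theorem \ref{Criterion}, such
$f$ has no invariant homogeneous structure. Since $\n$ is open, it also follows
from Theorem \ref{Main} that $\O\cap\n=\emptyset$.

It remains to approximate any $f\in\A\setminus\n$ by elements of $\O$. We use four
known results.
\begin{itemize}
\item[(A)] If $a_n$ is a subadditive sequence of continuous functions and
$\max a_n\ge0$ for all $n$, then $\lim\frac1n\int a_n\,d\nu\ge0$ for some ergodic
measure $\nu$ \cite{Sch}.
\item[(B)] For $f\in\A$, the Lyapunov exponents of any ergodic measure can be
simultaneously approximated by those of a periodic orbit \cite[Theorem 1.4]{K11}.
\item[(C)] Let $f\in\A$, and suppose that $T\M$ has no dominated splitting of index
$j$ for each $j$ in a set $J$. Then there are arbitrarily $C^1$-small perturbations
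of $f$ having a $j$-complex periodic point for each $j\in J$. This is
\cite[Proposition 2.4]{BDP} for one index and \cite[Section 5]{BCDG} for several,
applied to the homoclinic class $\M$.
\item[(D)] A small change of $Df$ on a finite invariant set is realized by a
diffeomorphism that agrees with $f$ on this set and is $C^1$-close to $f$, with
estimates independent of the set \cite{Fr}.
\end{itemize}

Consider the finest dominated splitting of $\E$. Since $f\notin\n$, the sequence
\eqref{bunch} does not decay for one of its bundles $E^i$. This bundle carries the
exponents $\chi_{c+1},\dots,\chi_a$ for some $c<a$. Applying (A) to the logarithm of
\eqref{bunch}, we get an ergodic measure with $\chi_a-\chi_{c+1}+\chi_r\ge0$. Given
$\e>0$, (B) yields a periodic point $q$ at which
\begin{equation}\label{almost}
\chi_a+\chi_r-\chi_{c+1}>-\e .
\end{equation}

There is no dominated splitting of index $j$ for $c<j<a$. So by (C) we can create
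the points $p_j$ by a perturbation so small that \eqref{almost} persists at the
continuation of $q$. Finally, we use (D) to multiply the derivative by $e^\e$ along
the orbit of $q$, keeping it unchanged along the other orbits of the points $p_j$.
This adds $\e$ to the left side of \eqref{almost}. Each $p_j$ remains $j$-complex,
even if it lies on the orbit of $q$. All these conditions are $C^1$-open, so the
perturbation can be taken $\Ci$. It belongs to $\O$, and it is arbitrarily
$C^1$-close to $f$ for small $\e$.

The last assertion of part (1) now follows from Theorems \ref{Main} and
\ref{Criterion} and the openness of $\n$. This completes the proof of Theorem
\ref{Sharp}. \qed

\end{document}
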